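# A one-page proof that fiber-preserving quasisymmetric maps are bi-Lipschitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Donne and Xie proved that a fiber-preserving quasisymmetric map between fibered quasimetric spaces is a quasi-similarity, quantitatively. We derive their theorem from a single elementary inequality. The proof uses no triangle inequality in the ambient spaces and no continuity, and it needs only weak quasisymmetry. It gives an explicit distortion constant that is independent of the snowflake exponent and of the quasimetric constants.

## 1. Introduction

### The theorem of Le Donne and Xie

By a *distance* on a nonempty set $X$ we mean a symmetric function $d\colon X\times X\to[0,\infty)$ that vanishes exactly on the diagonal. It is a *quasimetric* with constant $M$ if, in addition, $d(x,z)\le M(d(x,y)+d(y,z))$ for all $x,y,z$. For nonempty $U,V\subset X$ put

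$$d(x,V)=\inf_{v\in V}d(x,v),\qquad d(U,V)=\inf_{u\in U}d(u,V),$$

$$HD(U,V)=\max\Big\{\sup_{u\in U}d(u,V),\ \sup_{v\in V}d(v,U)\Big\}.$$

The sets $U,V$ are *parallel* if there is $a>0$ with $d(u,V)=d(v,U)=a$ for all $u\in U$ and $v\in V$. In that case $d(U,V)=HD(U,V)=a$.

Let $\alpha>0$ and $L\ge1$. The space $(X,d)$ is *$(\alpha,L)$-fibered* if it is partitioned into sets, called *fibers*, with the following properties.

- **(F1)** Each fiber $U$ carries an unbounded geodesic metric $\rho$ with $L^{-1}\rho^\alpha\le d\le L\rho^\alpha$ on $U\times U$.
- **(F2)** Each fiber has parallel fibers at arbitrarily small distance.
- **(F3)** Distinct fibers $U,V$ satisfy $d(U,V)>0$.
- **(F4)** Distinct fibers $U,V$ with $HD(U,V)<\infty$ are parallel.

This is the definition in [LX], except that there $d$ must be a quasimetric and the fibers must be closed. We need neither assumption.

Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $F\colon X\to Y$ is *$\eta$-quasisymmetric* if, for all distinct $x,y,z\in X$,

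$$\frac{d(Fx,Fy)}{d(Fx,Fz)}\le\eta\Big(\frac{d(x,y)}{d(x,z)}\Big).$$

**Theorem A** (Le Donne–Xie [LX, Theorem 1.1]). *Let $X,Y$ be $(\alpha,L)$-fibered quasimetric spaces. Let $F\colon X\to Y$ be an $\eta$-quasisymmetric map that sends fibers onto fibers. Then there is $C>0$ such that*

$$\frac CK\,d(x,y)\le d(Fx,Fy)\le CK\,d(x,y)\qquad\text{for all }x,y\in X,$$

*where $K$ depends only on $\eta$, $\alpha$, $L$ and the quasimetric constants of $X$ and $Y$.*

### Previous work

Earlier results of this kind concern boundaries of particular negatively curved solvable Lie groups; see Shanmugalingam–Xie [SX] and Xie [X]. The argument in [X] uses almost everywhere differentiability on the space of fibers. It gives $K=(\eta(1)/\eta^{-1}(1))^6$ for one specific quasimetric on $\mathbb R^2$. Pankka and Wu [PW, Lemma 15.3 and Corollary 15.4] treated parallel lines in metric spaces by a chain argument, which Le Donne and Xie adapted.

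Later, Käenmäki, Ojala and Rossi [KOR] modified Theorem A to cover finite unions of fibered metric spaces with geodesic fibers. Medwid and Xie [MX] studied locally defined maps. Kleiner, Müller and Xie [KMX, Section 3] gave a localized version for Carnot groups.

To my knowledge, the simplest existing proof of Theorem A in full generality is the original one [LX, Section 3]. It proceeds through five lemmas, which are compared with the present proof in Section 3.

### What is new

We give a self-contained proof with one lemma. It establishes the following stronger statement.

**Theorem B.** *Let $d$ and $d'$ be distances on a set $X$, both $(\alpha,L)$-fibered with the same fibers. Suppose there is $H\ge1$ such that, for all $x,y,z\in X$,*

$$\begin{aligned}
d(x,y)\le d(x,z)\ &\Longrightarrow\ d'(x,y)\le H\,d'(x,z),\\
d'(x,y)\le d'(x,z)\ &\Longrightarrow\ d(x,y)\le H\,d(x,z).
\end{aligned}\tag{Q}$$

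*Then $\frac CK\,d\le d'\le CK\,d$ for some $C>0$, where $K=H^4L^8$.*

**Theorem B implies Theorem A.** Put $d'(x,y)=d(Fx,Fy)$ and $H=\max\{1,\eta(1),1/\eta^{-1}(1)\}$. Then $(X,d')$ is $(\alpha,L)$-fibered with the same fibers as $(X,d)$.

Condition (Q) is trivial unless $x,y,z$ are distinct. For distinct points, the first line holds because $\eta$ is increasing. The hypothesis of the second line gives

$$1\le \frac{d'(x,z)}{d'(x,y)}\le\eta\Big(\frac{d(x,z)}{d(x,y)}\Big),$$

so $d(x,y)\le d(x,z)/\eta^{-1}(1)$. Thus Theorem B applies. ∎

## 2. Proof of Theorem B

We may assume $\alpha=1$. Indeed, $d^{1/\alpha}$ and $(d')^{1/\alpha}$ satisfy the hypotheses with $(1,L^{1/\alpha},H^{1/\alpha})$ in place of $(\alpha,L,H)$. The conclusion for them, raised to the power $\alpha$, is the conclusion for $d$ and $d'$.

Put $A=H^2L^4$. Primed symbols refer to $d'$. The hypotheses are symmetric in $d$ and $d'$, so the following lemma also holds with the two distances exchanged.

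**Lemma.** *Let $U,V$ be distinct fibers. Put $a=d(U,V)$ and $b=HD'(U,V)$, and suppose $b<\infty$. Then*

$$d'(x,y)\le A\,\frac ba\,d(x,y)+Ab\qquad\text{for all }x\in U,\ y\in X.\tag{1}$$

*Proof.* By (F3), $a>0$. Let $n=\lfloor L^2d(x,y)/a\rfloor+1$, and let $\rho,\rho'$ be the metrics on $U$ given by (F1). Since $\rho$ is geodesic and unbounded, there are points $x=x_0,x_1,\dots,x_n$ in $U$ with $\rho(x_i,x_j)=|i-j|\,a/L$.

For every $v\in V$ we have $d(x_i,x_{i+1})\le a\le d(x_i,v)$. Apply (Q) and take the infimum over $v$ to get

$$d'(x_i,x_{i+1})\le H\,d'(x_i,V)\le Hb.$$

The triangle inequality for $\rho'$ now gives $d'(x,x_n)\le L^2nHb$. Finally, $d(x,y)\le na/L^2\le d(x,x_n)$, so (Q) yields

$$d'(x,y)\le H\,d'(x,x_n)\le H^2L^2\,nb\le A\,\frac ba\,d(x,y)+Ab.\qquad∎$$

**Step 1: fibers that are $d$-parallel are $d'$-parallel.** Let $U,V$ be $d$-parallel. By (F2), some fiber $W$ is $d'$-parallel to $U$. The Lemma for the pair $U,W$ gives a finite $c$ such that

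$$d'(x,y)\le c\,(d(x,y)+1)\qquad\text{for all }x\in U,\ y\in X.$$

Restrict to $y\in V$. Taking the infimum over $y$, and separately over $x$, gives $HD'(U,V)\le c\,(HD(U,V)+1)<\infty$. By (F4), $U$ and $V$ are $d'$-parallel.

**Step 2: the ratio $R=d'/d$ satisfies**

$$R(x,y)\le A^2R(x,z)\qquad\text{for all }x\in X\text{ and }y,z\in X\setminus\{x\}.\tag{2}$$

Let $U$ be the fiber through $x$, and let $V$ be a fiber $d$-parallel to $U$ at distance $a$. By Step 1, $V$ is also $d'$-parallel to $U$, at some distance $b$. The Lemma and its exchanged version give

$$d'(x,y)\le A\,\frac ba\,\big(d(x,y)+a\big),\qquad d(x,z)-Aa\le A\,\frac ab\,d'(x,z).$$

By (F2), $a$ can be taken arbitrarily small. For small $a$ both left sides are positive, so we may multiply the inequalities, and $b$ cancels:

$$d'(x,y)\,\big(d(x,z)-Aa\big)\le A^2\,\big(d(x,y)+a\big)\,d'(x,z).$$

Letting $a\to0$ gives (2).

**Step 3: conclusion.** Let $x\ne y$ and $z\ne w$. If $x\neq z$, then (2) and the symmetry of $R$ give

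$$R(x,y)\le A^2R(x,z)=A^2R(z,x)\le A^4R(z,w).$$

If $x=z$, the same bound follows directly from (2). Hence $m=\inf R$ is positive and $m\le R\le A^4m$. This is the theorem, with $C=A^2m$ and $K=A^2=H^4L^8$. ∎

## 3. Comparison with the original proof

Two ideas in the Lemma are inherited. The first is to cut a geodesic into steps as long as the gap to a neighboring fiber, which comes from [PW] and [LX]. It is a relative of the classical fact that a uniformly continuous map on a geodesic space is Lipschitz for large distances. The second is to compare an arbitrary point with a point of the fiber through $x$, as in [X] and [LX].

The simplification comes from the form of (1). The fibers need not be parallel, the point $y$ is arbitrary, and the additive term makes the estimate valid at all scales. So (1) can be proved first, and the other arguments of [LX] either follow from it or become unnecessary.

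| Lemma in [LX, Section 3] | Method there | Here |
|---|---|---|
| Parallel fibers have parallel images | Contradiction, using four sequences of points and the decay at $0$ of the distortion function of $F^{-1}$ | Take infima in (1) |
| Estimate for far-apart points of one fiber | Chain argument, relying on the preceding lemma | The Lemma, which has no prerequisites |
| $F$ is a quasi-similarity on each fiber | An auxiliary pair of points and three applications of the two-sided estimate | Multiply two inequalities, which gives (2) for all triples in $X$ |
| Different fibers have comparable constants | A four-point configuration and the quasi-triangle inequality | Replaced by $R(x,z)=R(z,x)$ |
| Passage to arbitrary pairs of points | A further comparison, for $F$ and for $F^{-1}$ | No separate step |

In particular, no scaling constant is ever attached to an individual fiber. This is why the quasimetric constants disappear from $K$. The proof also never selects a nearest point of a fiber, or a point at an exactly prescribed $d$-distance. Such points need not exist in a general quasimetric space.

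## 4. Two further consequences

Neither remark is needed for Theorems A and B. In both, the reduction to $\alpha=1$ works as before.

**Remark 1 (approximately parallel fibers suffice).** Fix $P\ge1$. For both distances, replace (F2) and (F4) by the following conditions.

- Each fiber has other fibers at arbitrarily small Hausdorff distance.
- Distinct fibers with $HD(U,V)<\infty$ satisfy $HD(U,V)\le P\,d(U,V)$.

Unlike exact parallelism, these conditions survive a bi-Lipschitz change of distance, with a new $P$. Under them, Theorem B holds with $K=P^2H^4L^8$.

To see this, read "parallel" as "distinct and at finite Hausdorff distance". The Lemma and Step 1 are unchanged. In Step 2 take $a=HD(U,V)$ and $b=HD'(U,V)$. Since $d(U,V)\ge a/P$ and $d'(U,V)\ge b/P$, the two inequalities there hold with $PA$ in place of $A$. The rest of the proof is the same.

**Remark 2 (the second line of (Q) can be dropped).** That line was used only for the exchanged Lemma, which can also be derived from the first line. Let $J>H$. By contraposition, the first line of (Q) gives

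$$J\,d'(x,y)\le d'(x,z)\ \Longrightarrow\ d(x,y)\le d(x,z).\tag{3}$$

Let $U,V$ be distinct fibers with $a=d'(U,V)$ and $b=HD(U,V)<\infty$, and let $x\in U$, $y\in X$. Starting at $x_0=x$, take $n=\lfloor J^2L^2d'(x,y)/a\rfloor+1$ steps of length $a/(JL)$ along a $\rho'$-geodesic in $U$. Then

$$J\,d'(x_i,x_{i+1})\le a\qquad\text{and}\qquad J\,d'(x,y)\le d'(x,x_n).$$

As in the Lemma, (3) gives $d(x_i,x_{i+1})\le d(x_i,V)\le b$, and then

$$d(x,y)\le d(x,x_n)\le L^2nb\le J^2L^4\Big(\frac ba\,d'(x,y)+b\Big).$$

Letting $J\downarrow H$ gives the exchanged Lemma with the same constant $A$. Consequently, Theorem A holds with

$$K=\max\{1,\eta(1)\}^4\,L^8.$$
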